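\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\R{\mathbb R}
\newcommand\M{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\T{\mathcal T}
\newcommand\one{\mathbf 1}
\newcommand\pf{\noindent{\bf Proof.}\ }
\newcommand\eop{\hfill$\Box$\medskip}

\begin{document}

\begin{center}{\Large\bf Semi-waves and the sharp spreading speed of a\\[2mm]
predator-prey model with double free boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\noindent{\bf Abstract.}
We study the Lotka-Volterra model of Wang and Zhao, in which a predator
invades through two Stefan free boundaries. The model has no comparison
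principle, and the existence of a spreading speed was left open. We show
that a semi-wave exists whenever the two species can coexist. We then prove
that it is unique, that it attracts every spreading solution whose initial
prey density is bounded away from zero, and that $h(t)-st$ converges
exponentially, in each of three situations. In the first, the predation is
weaker than an absolute constant, and the prey diffusivity $D$ and the Stefan
coefficient $\mu$ are arbitrary. The second is the whole weakly hunting case
with small $\mu$. The third is the whole coexistence case with large $D$.
\end{quote}

\section{Introduction}

The speed at which an introduced species gains ground is a basic quantity
in invasion ecology. Du and Lin \cite{DLin} described the edge of the
population range as a free boundary. With two such edges their model is
 \begin{equation}\label{1.1}
 \left\{\begin{array}{ll}
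 u_t-u_{xx}=u(m-u),& g(t)<x<h(t),\\[1mm]
 u=0,\ \ g'(t)=-\mu u_x,& x=g(t),\\[1mm]
 u=0,\ \ h'(t)=-\mu u_x,& x=h(t).
 \end{array}\right.
 \end{equation}
The species either vanishes or spreads. In the second case $h(t)/t$ tends to
the speed $s_\mu(m)$ of a unique {\it semi-wave}, that is, a traveling wave
on a half line which obeys the Stefan condition \cite{DLin,BDK,DLou}. Du,
Matsuzawa and Zhou \cite{DMZ} proved that $h(t)-s_\mu(m)t$ converges and that
$u$ takes the shape of the semi-wave.

Wang and Zhao \cite{WZ} let the invader be a predator $u$, feeding on a prey
$v$ that lives on the whole line:
 \begin{equation}\label{1.2}
 \left\{\begin{array}{ll}
 u_t-u_{xx}=u(1-u+av), &t>0,\ g(t)<x<h(t),\\[1mm]
 u=0, &t\ge0,\ x\notin(g(t),h(t)),\\[1mm]
 v_t-Dv_{xx}=v(b-v-cu), &t>0,\ x\in\R,\\[1mm]
 g'(t)=-\mu u_x(t,g(t)),\ \ h'(t)=-\mu u_x(t,h(t)),\ &t>0,\\[1mm]
 -g(0)=h(0)=h_0,\ \ u=u_0,\ \ v=v_0,&t=0.
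 \end{array}\right.
 \end{equation}
Here $a,b,c,D,\mu,h_0>0$. The function $u_0\in C^2([-h_0,h_0])$ is positive
inside the interval and zero at its ends, and $v_0$ is positive, bounded and
continuous. They proved that there is a unique global solution, that
$u,v,g',h'$ are bounded, and that $g'<0<h'$. Either the predator dies out or
it {\it spreads}, meaning that $g(t)\to-\infty$ and $h(t)\to\infty$. It always
spreads if $2h_0\ge\pi/\sqrt{1+ab}$. In the {\it weakly hunting case}
$b>c$, $ac<1$, a spreading solution tends on compact sets to
 \[(u^*,v^*)=\Big(\frac{1+ab}{1+ac},\,\frac{b-c}{1+ac}\Big).\]

Whether (\ref{1.2}) has a precise spreading speed is recorded as an open
question in \cite{DWZ}. Comparison with (\ref{1.1}) only places the limit
points of $h(t)/t$ between $s_\mu(1)$ and $s_\mu(1+ab)$. Bounds of this kind
for related predator-prey models can be found in \cite{W,WZh}. Precise speeds
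are known for competitive systems \cite{DWZ,WND} and cooperative systems
\cite{LLW}, and the proofs use their comparison principles. They are also
known for predator-prey systems without free boundaries \cite{DGM}, where the
speed is determined by linearizing at the predator-free state. Neither
approach applies to (\ref{1.2}). The system preserves no natural order, and
$h'$ depends on how much prey is left near the boundary.

A {\it semi-wave} of (\ref{1.2}) is a triple $(U,V,s)$ such that
 \begin{equation}\label{1.3}
 \left\{\begin{array}{ll}
 U''-sU'+U(1-U+aV)=0,\ \ U>0, & y>0,\\[1mm]
 DV''-sV'+V(b-V-cU)=0,\ \ V>0,\ & y\in\R,\\[1mm]
 U=0\ \mbox{on }(-\infty,0],\ \ s=\mu U'(0^+),&\\[1mm]
 V(-\infty)=b,\ \ (U,V)(\infty)=(u^*,v^*).&
 \end{array}\right.
 \end{equation}
Our results are the following.

\begin{theo}\label{thA} If $b>c$, then $(\ref{1.3})$ has a solution for all
$a,D,\mu>0$.
\end{theo}

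\begin{theo}\label{thB} There are an absolute constant $\delta_0>0$ and
positive numbers $\mu_0(a,b,c,D)$ and $D_0(a,b,c,\mu)$ with the following
property. Let $b>c$, and assume one of these conditions:
\begin{quote}
{\rm(H1)}\ \ $ac+c/b\le\delta_0$, with $D$ and $\mu$ arbitrary;\\
{\rm(H2)}\ \ $ac<1$ and $\mu\le\mu_0$, with $D$ arbitrary;\\
{\rm(H3)}\ \ $D\ge D_0$, with $a$ and $\mu$ arbitrary.
\end{quote}
Then $(\ref{1.3})$ has exactly one solution $(U,V,s)$. For every spreading
solution of $(\ref{1.2})$ with $\inf v_0>0$ there are $h_*,g_*\in\R$ and
$C,\ep>0$ such that
 \[|h(t)-st-h_*|+|g(t)+st+g_*|+|h'(t)-s|+|g'(t)+s|\le Ce^{-\ep t},\]
and, as $t\to\infty$,
 \[\sup_{x\ge0}\big|(u,v)(t,x)-(U,V)(st+h_*-x)\big|
 +\sup_{x\le0}\big|(u,v)(t,x)-(U,V)(st+g_*+x)\big|\to0.\]
\end{theo}

To our knowledge this is the first precise spreading speed for a
Lotka-Volterra predator-prey system with a Stefan boundary. It is as sharp as
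the scalar theorem of \cite{DMZ}. The hypothesis $\inf v_0>0$ says that the prey
is established everywhere; compare \cite{DWZ}. We do not settle all
parameter values, and Section 7 lists what remains open.

Conditions (H2) and (H3) allow strong coupling. Under (H1) the main point is
that $\delta_0$ depends on nothing. When $\mu$ is large, the predator is
scarce in a layer of width about $\log\mu$ behind the boundary, and this
layer relaxes more and more slowly. When $D$ is large too, the depletion of
the prey reaches across the whole layer. A perturbation of (\ref{1.1}) at
fixed $\mu$ and $D$ does not control this. We instead divide a linearized
solution by the translation mode $u_y$ and estimate the oscillation of the
quotient by a maximum principle in two space variables. The barrier is
$u/u_y$, for which the coupling term has a favorable sign exactly when it is
too large to be treated as an error.

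Several tools are borrowed. Comparing $u_y$ with a function of $u$ goes back
to \cite{KPP}; see also \cite{AHR}. Lemma \ref{l3.1}(a) is, for $\mu>0$,
essentially a theorem of Liang and Zhou \cite{LZ}. One barrier in Section 5
is of Fife-McLeod type \cite{FM}. Weighted Volterra functionals as in Lemma
\ref{l2.3} appear in \cite{GS,NSW}. The cubic test functions of Lemma
\ref{l6.1} are adapted from He and Ni \cite{HN}.

The paper is organized as follows. Section 2 gives uniform estimates, and
Section 3 gives Liouville theorems for the logistic equation. In Section 4
we prove Theorem \ref{thA} and reduce Theorem \ref{thB} to a linear property
(L). This property is verified under (H1) in Section 5, and under (H2) and
(H3) in Section 6. Section 7 is a discussion. Two estimates used in Section 5
are proved in the Appendix.

\section{Fronts and uniform estimates}

From now on $b>c$, and we also allow $c=0$ and $\mu=0$. The letters $C$ and
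$\kappa$ denote large and small positive constants. For the standard
parabolic estimates we refer to \cite{Lie}.

Put $y=h(t)-x$ and $\sigma=h'$, and write $\dot u=u_t+\sigma(t)u_y$ for the
time derivative in the frame at rest. A {\it front} is a solution, defined
for all $t\in\R$, of
 \begin{equation}\label{2.1}
 \left\{\begin{array}{ll}
 \dot u-u_{yy}=u(1-u+av),& y>0,\\[1mm]
 \dot v-Dv_{yy}=v(b-v-cu),& y\in\R,\\[1mm]
 u=0\ \mbox{for }y\le0,\quad \sigma=\mu u_y(t,0^+),&
 \end{array}\right.
 \end{equation}
such that $u,u_y,v$ are bounded, $\inf v>0$ and
$\inf_{y>0}u/\min\{y,1\}>0$. The linearization at a front is
 \begin{equation}\label{2.2}
 \left\{\begin{array}{ll}
 \dot\vp-\vp_{yy}=(1-2u+av)\vp+au\psi-\tau u_y,& y>0,\\[1mm]
 \dot\psi-D\psi_{yy}=(b-2v-cu)\psi-cv\vp-\tau v_y,& y\in\R,\\[1mm]
 \vp=0\ \mbox{for }y\le0,\quad \tau=\mu\vp_y(t,0^+).&
 \end{array}\right.
 \end{equation}
We call a solution {\it ancient} if it is defined for $t\le0$ and
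$\vp,\vp_y,\psi$ are bounded. The property we need is:
\begin{quote}
(L)\ \ For every front, the only ancient solution of (\ref{2.2}) is zero.
\end{quote}

A {\it limit of translates} is a locally uniform limit of functions
evaluated at $(t+t_n,y+y_n)$. If $|y_n|\to\infty$, the boundary disappears in
the limit. In maximum principle arguments we pass to such a limit when an
extremum is not attained.

\begin{lem}\label{l2.1} Let $0<m_1\le m(t,y)\le m_2$, $0\le\mu\le\mu_1$ and
$0<\alpha<1$. Let $u$ satisfy the conditions on the predator component of a
front, with $m$ in place of $1+av$. Then, on $y\ge0$,
 \[C^{-1}\min\{y,1\}\le u\le m_2,\qquad
 \|u\|_{C^{\frac{1+\alpha}2,1+\alpha}}\le C,\]
where $C$ depends only on $m_1,m_2,\mu_1,\alpha$. In particular
$\mu/C\le\sigma\le C\mu$.
\end{lem}

\pf Comparison with the logistic ODE gives $u\le m_2$. Let $M=\sqrt{m_2}$.
As $\sigma\ge0$, the function $m_2(2My-M^2y^2)$ is an upper solution on
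$[0,1/M]$. This bounds $\sigma$, and the $L^p$ estimates give the H\"older
bound.

Let $\lambda=\sqrt{m_1}/2$, $\rho=\sin^2\lambda y$ and
$I(t)=\int_0^{\pi/\lambda}u\rho\,dy$. Since
$\rho''+\sigma\rho'\ge-(2\lambda^2+\sigma^2/2)\rho$, we have
 \[I'\ge\Big(\frac{m_1-\sigma^2}{2}-\max_{[0,\pi/\lambda]}u\Big)I.\]
By interpolation, $u(t,\cdot)$ is small in $C^1[0,\pi/\lambda]$ when $I(t)$
is small. So there is $\ep_0>0$ such that $I'\ge m_1I/4$ whenever
$I\le\ep_0$. As $\inf I>0$, this forces $I\ge\ep_0$ for all $t$. Compactness,
the strong maximum principle and the Hopf lemma give the lower bound for
$y\le1$. Comparison with the ODE extends it to $y\ge1$. \eop

\begin{lem}\label{l2.2} Fix $a$, $b$, $\bar c<b$ and $D_1>0$. All fronts with
$c\le\bar c$ and $D\ge D_1$ satisfy $\kappa\le v\le b$ with the same $\kappa$.
\end{lem}

\pf The upper bound follows by comparison, and then $u\le1+ab$. Suppose that
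the lower bound fails. In the frame at rest there are then fronts and points
with
 \[v_n(t_n,x_n)\le(1+1/n)m_n,\qquad m_n:=\inf_{t\le t_n,\,x\in\R}v_n\to0.\]
Use the variables $(t-t_n,(x-x_n)/\sqrt{D_n})$. By Harnack's inequality and
equicontinuity, $v_n\to0$ locally uniformly for nonpositive times. The
function $u_n$, extended by zero, is a lower solution of its equation on the
whole line. Hence $\limsup u_n\le1$ locally uniformly. The growth rate of
$v_n$ therefore exceeds $(b-\bar c)/2$ on any fixed cylinder when $n$ is
large. Since $v_n\ge m_n$, we obtain
$\liminf v_n(t_n,x_n)/m_n\ge e^{(b-\bar c)/2}>1$, a contradiction. \eop

\begin{lem}\label{l2.3} Let $\Omega\in\{\emptyset,\R\}$ and $d\ge0$, or let
$\Omega=(0,\infty)$ and $d=0$. The system
 \[u_t-du_{xx}=u(1-u+av)\ \ \mbox{in }\Omega,\qquad u=0\ \ \mbox{off }\Omega,
 \qquad v_t-Dv_{xx}=v(b-v-cu)\]
has a steady state with $v^*\le V\le b$ and $U=(1+aV)\one_\Omega$. It is
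$(0,b)$ if $\Omega=\emptyset$ and $(u^*,v^*)$ if $\Omega=\R$. It is the only
bounded solution on $t\in\R$ with $\inf v>0$ and $\inf_\Omega u>0$. The
linearization at $(U,V)$ has no nonzero bounded solution on $t\le0$.
\end{lem}

\pf For $\Omega=(0,\infty)$, the constants $v^*$ and $b$ are lower and upper
solutions of $DV''+V(b-V-c(1+aV)\one_\Omega)=0$, so $V$ exists. Let
$\Phi(r)=r-1-\ln r$, $\rho=e^{-\ep|x|}$ and
 \[\mathcal H(t)=\int\rho V\big[cU\Phi(u/U)\one_\Omega+aV\Phi(v/V)\big]dx.\]
The ratio $r=v/V$ satisfies
 \[V^2\Phi(r)_t=D(1-1/r)(V^2r_x)_x-V(v-V)^2-cV(v-V)(u-U).\]
In $\mathcal H'$ the last term cancels the corresponding term from the
predator. Recall that $U,V$ are constant if $d>0$. Integrating by parts and
using Young's inequality on the terms with $\rho_x$, we get
 \[\mathcal H'\le-\int\rho V\big[c(u-U)^2+a(v-V)^2\big]dx+C\ep^2\mathcal H
 \le-\kappa\mathcal H\]
for small $\ep$. Since $\mathcal H$ is bounded as $t\to-\infty$, it vanishes.
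If $c=0$ this gives only $v=V$, and $u=U$ follows by comparison. For the
linearized system, repeat the argument with $\vp^2/2U$ and $\psi^2/2V$ in
place of $U\Phi(u/U)$ and $V\Phi(v/V)$. \eop

By Lemma \ref{l2.3}, the semi-waves are exactly the fronts that do not
depend on $t$.

\begin{lem}\label{l2.4} Let $(u,v,g,h)$ be a spreading solution of
$(\ref{1.2})$ with $\inf v_0>0$. Then $\inf v>0$, and $u\ge\kappa$ on
$[g(t)+1,h(t)-1]$ for large $t$. If $t_n\to\infty$, a subsequence of
$(u,v)(t_n+t,h(t_n+t)-y)$ converges to a front.
\end{lem}

\pf The bounds of \cite{WZ} and the $L^p$ estimates give compactness. In the
proof of Lemma \ref{l2.1}, applied at each boundary, we now get $I\ge\ep_0$
for large $t$. The lower bounds for $u$ follow as there. The function $v$ is
bounded away from zero on bounded time intervals, so the proof of Lemma
\ref{l2.2} applies too. \eop

\section{Liouville theorems for the logistic equation}

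We use three increasing solutions of $U''-sU'+f(U)=0$.
\begin{itemize}
\item[(a)] The semi-wave $U_\mu$, $0\le\mu<\infty$. Here $f(u)=u(1-u)$,
$U(0)=0$, $U(\infty)=1$ and $s=\mu U'(0)\in[0,2)$. It exists and is unique
\cite{DLin,BDK,DLou}.
\item[(b)] The critical wave $U_\infty$ on $\R$. Here $f(u)=u(1-u)$, $s=2$,
$U(0)=3/4$, and $U'/U\to1$ at $-\infty$ \cite{KPP}.
\item[(c)] The function $U_\sharp=2ye^y$ on $y\ge0$. Here $f(u)=u$, $s=2$,
and $s=\mu U'(0)$ with $\mu=1$.
\end{itemize}
Write $U'=\Psi(U)$, so that $\Psi\Psi'-s\Psi+f=0$. In all three cases
$\Psi''<0$. In case (c) this holds because $\Psi'(U)=(2+y)/(1+y)$. In cases
(a) and (b), the function $E=f'\Psi-f\Psi'=-\Psi^2\Psi''$ satisfies
$E'=-2\Psi+fE/\Psi^2$ and $E(1)=0$. If $E\le0$ at some point, then $E$ is
negative and decreasing beyond it, which is impossible.

Suppose that $\dot u-u_{yy}=f(u)-uz(t,y)$, and let $Z=u_y-\Theta(u)$ with
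$\Theta\in C^2$. At a point where $Z=0$,
 \begin{equation}\label{3.1}
 \dot Z-Z_{yy}=\T[\Theta]-uz_y,\qquad
 \T[\Theta]:=\Theta^2\Theta''+(f'-z)\Theta-(f-uz)\Theta'.
 \end{equation}
On the free boundary $u_{yy}=\mu u_y^2$. So at a boundary point where $Z=0$,
 \begin{equation}\label{3.2}
 Z_y=u_y\big(\mu\Theta(0)-\Theta'(0)\big).
 \end{equation}

\begin{lem}\label{l3.1} Let $u$ be defined for all $t\in\R$.

{\rm(a)} If $u$ is as in Lemma $\ref{l2.1}$ with $m\equiv1$, then $u=U_\mu$.

{\rm(b)} Let $u_t-u_{yy}=u(1-u)$ and $0<u<1$ on the line. If $u_y/u\to1$
uniformly as $u\to0$, then $u$ is a translate of $U_\infty(y+2t)$.

{\rm(c)} Let $\dot u-u_{yy}=u$ for $y>0$, with $u(t,0)=0$ and
$\sigma=u_y(t,0)$. If $\kappa\le u_y/(1+u)\le C$, and $u_y/u\to1$ uniformly
as $u\to\infty$, then $u=U_\sharp$.
\end{lem}

\pf In each case it suffices to show that $u_y=\Psi(u)$, because then
$u_{yy}+f(u)=su_y$.

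Consider (a) and (b). For some $\kappa$ we have $u_y>0$ where $u\le\kappa$.
On $\{u>\kappa\}$ the function $Ce^{-\kappa(t-t_0)}u$ is an upper solution of
the equation for $-u_y$. Letting $t_0\to-\infty$ gives $u_y\ge0$, and so
$u_y>0$. The same holds for every limit of translates other than $0$ and $1$.
(In case (a) a limit with $y_n\to\infty$ is bounded below and so equals $1$.)

Put $\Psi_\rho=\rho\Psi(\cdot/\rho)$. With $z=0$,
 \[\T[\lambda\Psi_\rho]=(\lambda^3-\lambda)\Psi_\rho^2\Psi_\rho''
 +\lambda(\rho^{-1}-1)u(2\Psi_\rho-u\Psi_\rho').\]
By concavity this is positive if $0<\lambda<1$, $\rho<1$, and negative if
$\lambda,\rho>1$.

Let $\rho<1$ and $\lambda=\inf_{\{u<\rho\}}u_y/\Psi_\rho(u)$, which is
positive. If $\lambda<1$, it is attained in a limit of translates, and
$Z=u_y-\lambda\Psi_\rho(u)$ has a zero minimum. At an interior point this
contradicts (\ref{3.1}). At the boundary, (\ref{3.2}) gives
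$Z_y=\lambda s(\rho-1)u_y$. This is impossible if $s>0$, while for $s=0$ the
interior argument applies. Hence $\lambda\ge1$. In the same way
$u_y\le\Psi_\rho(u)$ for $\rho>1$. Now let $\rho\to1$.

In case (c), an extreme value $\lambda\ne1$ of $u_y/\Psi(u)$ is attained in a
limit of translates. Here $\T[\lambda\Psi]=(\lambda^3-\lambda)\Psi^2\Psi''$,
and $Z_y=0$ if the point is on the boundary. We reach the same
contradiction. \eop

\begin{lem}\label{l3.2} Let $U$ be one of the three profiles. For $t\le0$ let
 \[\vp_t+s\vp_y-\vp_{yy}=f'(U)\vp-\tau(t)U',\qquad |\vp|\le C(U+U'),
 \qquad|\tau|\le C.\]
In cases {\rm(a)} and {\rm(c)}, if $\vp(t,0)=0$ and $\tau=\mu\vp_y(t,0)$,
then $\vp=0$. In case {\rm(b)}, if $\tau=0$, then $\vp$ is a constant
multiple of $U'$.
\end{lem}

\pf Let $P=\vp/U'$, $S=P_y$ and $B=2\Psi'(U)-s$. Then $B'<0$ and
 \[P_t=P_{yy}+BP_y-\tau,\qquad S_t=S_{yy}+BS_y+B'S.\]
In cases (a) and (c) we have $\vp_{yy}=2s\vp_y$ at $y=0$, which means that
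$S_y=0$ there.

Let $Q=\{U\le3/4\}$ in cases (a) and (b), and $Q=[0,\infty)$ in case (c). On
$Q$ the function $P$ is bounded, and hence so is $S$. Outside $Q$, the bounded
function $U'S$ solves an equation with potential $f'(U)+B'\le-1/2$, and $U'$
is an upper solution of it. Thus $\sup|S|=\sup_Q|S|$.

Suppose this number is positive, and attain it in a limit of translates.
At a finite position this contradicts $B'<0$. At an infinite end of $Q$ we have
$B,B'\to0$, so the limit of $S$ solves the heat equation and is a nonzero
constant. This contradicts the boundedness of $P$. Hence $S=0$, and the
assertions follow. \eop

\begin{lem}\label{l3.3} Let $u_n$ be as in Lemma $\ref{l2.1}$, with common
$m_1,m_2,\mu_1$. Suppose that every sequence of translates of the growth rates
$m_n$ has a subsequence tending locally uniformly to a constant. For $t\le0$ let
 \[\dot\vp_n-\vp_{nyy}=(m_n-2u_n)\vp_n-\mu_n\vp_{ny}(t,0)u_{ny}+e_n,
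 \qquad\vp_n(t,0)=0,\]
with $|\vp_n|+|\vp_{ny}|\le1$ and $\sup|e_n|\to0$. Then
$\sup(|\vp_n|+|\vp_{ny}|)\to0$.
\end{lem}

\pf Take any limit of translates, and rescale so that the limiting growth rate
is $1$. If the boundary remains, the limit of $\vp_n$ vanishes by Lemmas
\ref{l3.1}(a) and \ref{l3.2}. Otherwise $u_n\to1$, and the limit is a bounded
solution of $\dot\vp-\vp_{yy}=-\vp$ on $t\le0$, which also vanishes. \eop

\section{Existence of semi-waves and long time behavior}

{\bf Proof of Theorem \ref{thA}.} Let $\mathcal Y$ be the space of pairs of
continuous functions, on $[0,\infty)$ and on $\R$, that have finite limits at
infinity. Let $\mathcal X\subset\mathcal Y$ consist of the $C^2$ pairs $(U,V)$
with $U(0)=0$ whose first two derivatives vanish at infinity. The left sides of
the two equations in (\ref{1.3}), with $s=\mu U'(0)$ and with $c'$ in place of
$c$, define a smooth map $\mathcal G_{c'}:\mathcal X\to\mathcal Y$. The
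semi-waves are its zeros in the open set where $U'(0)>0$, $U>0$ on
$(0,\infty]$ and $\inf V>0$. By Lemmas \ref{l2.1}--\ref{l2.3}, the set of all
these zeros for $0\le c'\le c$ is compact.

Let $\mathcal A$ be the derivative of $\mathcal G_{c'}$ at a zero, and let
$\lambda\ge0$. Suppose that $W_n$ is bounded in $\mathcal X$ and that
$(\lambda-\mathcal A)W_n$ converges. A subsequence of $W_n$ then converges
locally in $C^2$. If it did not converge in $\mathcal X$, translating
differences $W_n-W_m$ to infinity would produce a nonzero bounded $W$ such that
$e^{\lambda t}W$ solves the linearization at $(0,b)$ or $(u^*,v^*)$. Lemma
\ref{l2.3} excludes this. So $\lambda-\mathcal A$ is semi-Fredholm for all
$\lambda\ge0$. It is invertible for large $\lambda$, and therefore $\mathcal A$
is Fredholm of index zero.

It follows that the mod $2$ degree of $\mathcal G_{c'}$ \cite{Sm} is defined
near the zero set and does not depend on $c'$. For $c'=0$ we have $V\equiv b$.
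Lemmas \ref{l3.1} and \ref{l3.2} then show that there is exactly one zero and
that $\mathcal A$ is invertible there. The degree is thus $1$ for all $c'$.
\eop

\begin{prop}\label{p4.1} Suppose that {\rm(L)} holds for the parameters
$(a,b,c',D,\mu)$ for every $c'\in(0,c]$. Then the conclusions of Theorem
$\ref{thB}$ hold.
\end{prop}

\pf {\it Step 1: There is only one front.} By (L), the operator $\mathcal A$ is
injective, hence invertible, at every zero of every $\mathcal G_{c'}$. By
compactness and the implicit function theorem, the number of zeros does not
depend on $c'$. So there is a single semi-wave $(U,V,s)$.

For any front, repeated use of the Schauder estimates shows that
$\sigma',u_t,u_{ty},v_t$ are bounded. Thus $(u_t,v_t)$ is an ancient solution
of (\ref{2.2}) with $\tau=\sigma'$. By (L), applied to all time translates, the
front is independent of $t$. It therefore equals $(U,V)$.

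{\it Step 2: Convergence.} We treat $x\ge0$; the other side is symmetric. For
$y\le h(t)$ put
 \[W(t,y)=(u,v)(t,h(t)-y)-(U,V)(y),\qquad E=|W|+|h'(t)-s|.\]
Then $\sup_yE\to0$ as $t\to\infty$. For bounded $y$ this follows from Lemma
\ref{l2.4} and Step 1. For $|y|\to\infty$ it follows from Lemmas \ref{l2.4}
and \ref{l2.3}. In particular $h(t)/t\to s$.

{\it Step 3: The rate.} Let $E_\ep=e^{\ep(t-2y^+/s)}E$. We claim that $E_\ep$
is bounded on $t\ge1$ for some $\ep>0$. Otherwise there are $t_n\to\infty$ and
$y_n$ with
 \[E_{1/n}(t_n,y_n)\ge\max\Big\{n,\ \frac12\sup_{1\le t\le t_n,\ y\le h(t)}
 E_{1/n}\Big\}.\]
As $E$ is bounded, $y_n\le st_n/2$ for large $n$, so $h(t_n)-y_n\to\infty$.
Divide $W$ and $h'-s$ by $E(t_n,y_n)$, and shift time by $t_n$. On compact
sets around $y=0$, and around $y=y_n$, the quotients are bounded by $2+o(1)$
for nonpositive times.

Around $y=0$ they converge to an ancient solution of (\ref{2.2}), which is zero
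by (L). Hence $|y_n|\to\infty$, and $|W(t_n,y_n)|/E(t_n,y_n)\to1$. Around $y_n$
we then obtain a nonzero bounded solution of the linearization at a constant
state. This contradicts Lemma \ref{l2.3}.

Thus $|h'-s|\le Ce^{-\ep t}$. Integrating and using Step 2 completes the proof.
\eop

\section{Weak predation: arbitrary $D$ and $\mu$}

Decreasing $c$ preserves (H1). By Proposition \ref{p4.1}, the case (H1) of
Theorem \ref{thB} follows from the next result.

\begin{theo}\label{t5.1} There is an absolute $\delta_0>0$ such that {\rm(L)}
holds whenever $0<ac+c/b\le\delta_0$.
\end{theo}

Put $r=1+ab$, $q=ac$, $\delta=ac+c/b$ and $k=b/r$. Replace $(t,y,u,\mu)$ by
$(rt,\sqrt ry,u/r,r\mu)$, and write $v=b(1-\delta w)$. A front becomes a
solution of
 \begin{equation}\label{5.1}
 \dot u-u_{yy}=u(1-u-qw),\qquad \dot w-Dw_{yy}=k(1-\delta w)(u-w),
 \end{equation}
with the same boundary conditions. For $\delta<1$, comparison gives
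$0\le u,w\le1$. Let
 \[G=1-2u-qw,\quad k_2=k(1-\delta w),\quad k_1=k_2+k\delta(u-w),\quad
 \M\psi=\dot\psi-D\psi_{yy}+k_1\psi.\]
For small $\delta$ we have $\frac34k\le k_1,k_2\le\frac32k$. The linearized
equations are
 \begin{equation}\label{5.2}
 \dot\vp-\vp_{yy}-G\vp=-qu\psi-\tau u_y,\qquad\M\psi=k_2\vp-\tau w_y.
 \end{equation}
The pair $(u_y,w_y)$ solves them with $\tau=0$. If $\vp=0$ for an ancient
solution, then $\tau=0$ and hence $\psi=0$.

Suppose that Theorem \ref{t5.1} is false. Then there is a sequence of fronts
and nonzero ancient solutions with $0<q_n\le\delta_n\to0$. Nothing is assumed
about $D_n$ and $k_n$. After taking a subsequence, $\mu_n$ converges in
$[0,\infty]$. We omit the index $n$. Constants are independent of $n$, and
$o(1)$ refers to $n\to\infty$, uniformly in time.

We record one estimate for later use. Suppose that $u\ge3/4$ for
$Y:=y-X(t)\ge0$, where $0\le\sigma-X'\le3$. Then $G\le-1/2$ there, and for
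$0\le\beta\le1/8$,
 \begin{equation}\label{5.3}
 (\partial_t+\sigma\partial_y-\partial_y^2-G)e^{-\beta Y}\ge\tfrac1{10}e^{-\beta Y}.
 \end{equation}
Consequently
 \begin{equation}\label{5.4}
 |u_y|\le e^{-\beta Y}\|u_y\|_\infty+2q\|w_y\|_\infty\quad\mbox{for }Y\ge0.
 \end{equation}

\subsection{Bounded $\mu$}

By Lemmas \ref{l2.1} and \ref{l3.1}(a), the functions $u$ converge uniformly
to a logistic semi-wave. So (\ref{5.4}) holds with a constant $X$. Also
$\sigma_1:=\inf\sigma\ge\kappa\mu$.

The function $j=\min\{1,e^{\sigma_1y/D}\}$ satisfies
$\M j\ge\sigma_1\boldsymbol\delta$, where $\boldsymbol\delta$ is the Dirac mass
at the origin. Hence $J=(k/\sigma_1)\,j*e^{-\beta|\cdot|}$, with $\beta=1/8$,
satisfies $\M J\ge ke^{-\beta|y|}$ and $J\le Ck/\mu$. Since $\M w_y=k_2u_y$,
(\ref{5.4}) gives $\|w_y\|_\infty\le Ck/\mu+Cq\|w_y\|_\infty$. Thus
$\mu\|w_y\|_\infty\le Ck$.

Normalize so that $\sup(|\vp|+|\vp_y|)=1$. Then $|\tau|\le\mu$, so
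$|\M\psi|\le Ck$ and $|\psi|\le C$. Therefore $qu\psi\to0$ uniformly, which
contradicts Lemma \ref{l3.3}.

\subsection{Large $\mu$: the predator and the prey}

Now let $\mu\to\infty$, and put $L=\ln\mu$. The first lemma is proved in
Appendix A.

\begin{lem}\label{l5.1} The following hold for large $n$.

{\rm(i)} Where $y\ge0$ and $u\le3/4$, we have $\kappa\le u_y/(u+1/\mu)\le C$
and $|u_{yy}|\le Cu_y$. Hence $\{u=3/4\}$ is a curve $y=X(t)$ with
$\kappa L\le X\le CL$. With $Y=y-X(t)$, we have $u_y\le Ce^{\beta Y}$ for
$Y\le0$, for some fixed $\beta\in(0,1/8]$.

{\rm(ii)} Uniformly in $t$, we have $\mu u\to U_\sharp$ in $C^2_{\rm loc}$ as
functions of $y\ge0$, and $u\to U_\infty$ in $C^2_{\rm loc}$ as functions of
$Y$. Moreover $\sigma\to2$ and $\sigma-X'\to2$.

{\rm(iii)} There are positive numbers $\theta_R$, tending to $0$ as
$R\to\infty$, such that for each large $R$ and all large $n$,
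 \[|u/u_y-1|+|u_{yy}/u_y-1|\le\theta_R\quad\mbox{for }R\le y\le X-R.\]
\end{lem}

The prey has two length scales, $1/\nu$ ahead of $X$ and $1/\nu_-$ behind it.
They are given by the positive roots of
 \[D\nu^2-2\nu=k,\qquad D\nu_-^2+2\nu_-=k.\]
Note that $\nu_-=k/(D\nu)\le\min\{\nu,k/2\}$. Put
 \[\nu_*=\min\{1,\nu_-\},\qquad T=L+1/\nu_*,\qquad
 \omega=e^{-\beta|Y|}+\sqrt q\,\nu_*\one_{\{Y\ge0\}}.\]
After taking a subsequence we are in one of two cases. In each we define a
weight $p$ on $Y\le0$.
\begin{quote}
{\it Case I}: $\inf_n\nu_n>0$. Let $p=e^{\lambda Y}$ with
$\lambda=\frac12\min\{\beta,\inf_n\nu_n\}$.\\
{\it Case II}: $\nu_n\to0$. Let $p=\nu w$.
\end{quote}
The second lemma is proved in Appendix B.

\begin{lem}\label{l5.2} The following hold for large $n$.

{\rm(i)} $|u_y|\le C\omega$ and $u_y\ge-Cq\nu_*$.

{\rm(ii)} Let $\M\zeta=k_2\phi$ for $t\le t_0$, where $\sup_y|\zeta|$ grows at
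most linearly in $t_0-t$ and $|\phi|\le(1+(t_0-t)/T)\omega$. Then at time
$t_0$ we have $|\zeta|\le C\nu_*$ on $\R$ and $|\zeta|\le Cp$ on $[0,X]$. In
particular $w_y$ obeys these bounds.

{\rm(iii)} The weight $p$ is increasing in $y$, and $p\le C/L$ for $y\le X/2$.
In Case II, $w_y\ge\kappa p$ for $y\le X$.
\end{lem}

\subsection{Large $\mu$: end of the proof of Theorem \ref{t5.1}}

Let $\eta=\int_0^t\tau$, $\phi=\vp+\eta u_y$ and $\zeta=\psi+\eta w_y$. This
pair solves (\ref{5.2}) with $\tau=0$. On $0\le y\le X$ define
 \[P=\frac{\phi}{u_y},\qquad\chi=\frac u{u_y},\qquad
 \cP=\partial_t+\Big(\sigma-\frac{2u_{yy}}{u_y}\Big)\partial_y-\partial_y^2.\]
A direct calculation gives
 \begin{equation}\label{5.5}
 \cP P=-q\chi(\zeta-Pw_y),\qquad\cP\chi=\chi u+q\chi^2w_y.
 \end{equation}
At $y=0$ we have $P=\eta$ and $P_y=\tau/\sigma$, so that
 \begin{equation}\label{5.6}
 P_t=\sigma P_y\quad\mbox{at }y=0.
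 \end{equation}
Put $\bar\eta(t)=P(t,X(t))$ and
$(\phi^{t_0},\zeta^{t_0})=(\phi,\zeta)-\bar\eta(t_0)(u_y,w_y)$. Let $N$ be the
least number such that, for all $t_0\le0$,
 \begin{equation}\label{5.7}
 \left\{\begin{array}{ll}
 |P(t,y)-\bar\eta(t_0)|\le N,& t_0-T\le t\le t_0,\ \ 0\le y\le X(t),\\[1mm]
 |\phi^{t_0}(t_0,y)|\le N\omega,& y\ge X(t_0).
 \end{array}\right.
 \end{equation}
For each $n$ this number is finite, because $\vp$ and $\tau$ are bounded. If
$N=0$, then $P\equiv\eta$ and $\vp=0$. So we may normalize $N=1$. We shall show
that (\ref{5.7}) holds with $o(1)$ in place of $N$, which is a contradiction.

\medskip{\it Step 1: The source terms.} By (\ref{5.7}) and Lemma
\ref{l5.2}(i), we have $|\phi^{t_0}|\le C(1+(t_0-t)/T)\omega$ for $t\le t_0$.
Lemma \ref{l5.2}(ii) and (\ref{5.5}) then give
 \begin{equation}\label{5.8}
 |\zeta^{t_0}(t,\cdot)|\le C\nu_*\ \ \mbox{for }|t-t_0|\le T,\qquad
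 |\cP P|\le Cqp\ \ \mbox{for }0<y\le X.
 \end{equation}

{\it Step 2: The two ends of the layer.} We claim that for each fixed $R$,
 \begin{gather}
 |P-\bar\eta(t_0)|+|P_y|=o(1)\quad\mbox{for }t_0-R\le t\le t_0,\ \ -R\le Y\le0,
 \label{5.9}\\
 |P-\eta|=o(1)\quad\mbox{for }0\le y\le R.\label{5.10}
 \end{gather}
Take any sequence of times $t_0$. In the variables $(t-t_0,Y)$, a subsequence
of $\phi^{t_0}$ converges, together with its $Y$-derivative, to a function as
in Lemma \ref{l3.2}(b). Here we use Lemma \ref{l5.1}(ii), (\ref{5.7}),
(\ref{5.8}) and $T\to\infty$. The limit vanishes at the origin and so
identically. This proves (\ref{5.9}).

Next, $\hat\vp=\mu\vp=(P-\eta)\mu u_y$ is bounded on bounded $y$-intervals, and
 \[\dot{\hat\vp}-\hat\vp_{yy}-G\hat\vp=-q\mu u\psi-\tau\mu u_y,\qquad
 \hat\vp(t,0)=0,\qquad\tau=\hat\vp_y(t,0).\]
Also $|\psi|=|\zeta-\eta w_y|\le C$. The $L^p$ estimates and interpolation give
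$\sup|\tau|\le\frac12\sup|\tau|+C$, so $|\tau|\le C$. Every limit of time
translates of $\hat\vp$ therefore vanishes by Lemma \ref{l3.2}(c). This proves
(\ref{5.10}).

\medskip{\it Step 3: Oscillation across the layer.} Fix a large $R$. On
$R\le y\le X-R$ define
 \[\Pi=\chi-1+2\theta_R-\sqrt q\,p\ \ \mbox{in Case I},\qquad
 \Pi=\chi-1+2\theta_R\ \ \mbox{in Case II}.\]
Then $0\le\Pi\le3\theta_R$ for large $n$. In Case I, Lemma \ref{l5.1} gives
 \[\cP p=\lambda\big(\sigma-X'-\lambda-2u_{yy}/u_y\big)p\le-\tfrac12\lambda^2p,\]
while $|w_y|\le Cp$. In Case II we have $w_y\ge\kappa p$. So in both cases
(\ref{5.5}) yields
 \begin{equation}\label{5.11}
 \cP\Pi\ge\chi u+\kappa qp,
 \end{equation}
with $\kappa$ independent of $R$. The ratio $U_\infty/U_\infty'$ has a positive
derivative because $\Psi$ is strictly concave. Hence $\Pi_y\ge\kappa_R>0$ at
$y=X-R$.

For either choice of sign, consider
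 \[\Delta(t,y,y')=\pm\big(P(t,y')-P(t,y)\big)-C_*\Pi(t,y'),\qquad
 0\le y\le y',\ \ R\le y'\le X(t)-R.\]
Since $p(t,y)\le p(t,y')$, by (\ref{5.8}) and (\ref{5.11}) we can choose $C_*$,
independent of $R$ and $n$, such that $C_*\cP\Pi(t,y')$ exceeds
$|\cP P(t,y)|+|\cP P(t,y')|$ by at least $\chi u(t,y')$. For fixed $n$ this
margin has a positive lower bound.

Maximize $\Delta+\ep't$ over $t\le0$, where $\ep'>0$ is smaller than that
bound, and suppose the maximum is positive. It does not lie on $y=y'$. It does
not lie on $y'=X-R$, since $\Delta_{y'}<0$ there by (\ref{5.9}).

Suppose it lies at a point with $R<y'<X-R$. There $\Delta_t\ge-\ep'$, and the
first and second derivative tests apply in $y'$. If $y>0$ they also apply in
$y$, and the choice of $C_*$ gives $\Delta_t<-\ep'$. If $y=0$, then
$\mp P_y(t,0)\le0$, so $\mp P_t(t,0)\le0$ by (\ref{5.6}). Again
$\Delta_t<-\ep'$. Both are contradictions.

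The maximum therefore lies on $y'=R$, where $\Delta\le o(1)$ by (\ref{5.10}).
Let $\ep'\to0$. Together with (\ref{5.9}), this bounds the oscillation of
$P(t,\cdot)$ on $[0,X]$ by $3C_*\theta_R+o(1)$. As $R$ is arbitrary, the
oscillation is $o(1)$.

\medskip{\it Step 4: Behind the layer.} On $Y\ge0$, $t_0-R\le t\le t_0$,
comparison using (\ref{5.3}), (\ref{5.8}) and (\ref{5.9}) gives
 \[|\phi^{t_0}|\le o(1)e^{-\beta Y}+Cq\nu_*+Ce^{-(t-t_0+R)/10}\omega.\]
Since $q\nu_*\le\sqrt q\,\omega$ and $R$ is arbitrary, we get
$|\phi^{t_0}(t_0,\cdot)|\le o(1)\omega$.

\medskip{\it Step 5: The drift of $\bar\eta$.} Let $0<\ep=o(1)$ bound the
quantities estimated in Steps 3 and 4. It remains to show that $\bar\eta$
changes by $o(1)$ over time intervals of length $L$ and of length $1/\nu_*$.
Let $t_1$ be the left end of the interval.

For length $L$, put $L'=\frac12\inf X$. On $0\le y\le L'$ let
 \[\bar P=\ep(1+2y/L')+C_1(\ep+q)(t-t_1)/L.\]
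The drift coefficient of $\cP$ is bounded, and $|\cP P|\le Cq/L$ on this
interval. So for large $C_1$ we have $\cP\bar P>|\cP P|$, and
$\bar P_t>\sigma\bar P_y$ at $y=0$. The function
$\pm(P-\bar\eta(t_1))-\bar P$ is nonpositive at $t=t_1$. By Step 3 it is always
smaller at $y=L'$ than at $y=0$. By the maximum principle and (\ref{5.6}) it
stays nonpositive. Hence $|\bar\eta(t)-\bar\eta(t_1)|\le C(\ep+q)$ for
$0\le t-t_1\le L$.

For length $1/\nu_*$, use $\bar\phi=\alpha(t)u+\xi(t)u_y$ on $y\ge0$, where
 \[\alpha=C_2\big(\ep e^{-(t-t_1)/4}+q\nu_*\big),\qquad
 \xi=\ep+C_3\int_{t_1}^t\alpha.\]
Choose $C_3\ge3$ so that $C_3u_y\ge u$ for $Y\le0$. Both $\alpha$ and $\xi$ are
$o(1)$ on the time interval. For $Y\ge0$ we have $u\ge3/4$ and $u_y\ge-Cq$.
Therefore, on all of $y>0$,
 \[\dot{\bar\phi}-\bar\phi_{yy}-G\bar\phi
 =u(\alpha'+\alpha u-q\xi w_y)+C_3\alpha u_y\ge u\big(\alpha/4-Cq\nu_*\big).\]
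For large $C_2$ this is at least $qu|\zeta^{t_1}|$ by (\ref{5.8}), and
$\bar\phi\ge|\phi^{t_1}|$ at $t=t_1$. At $y=0$ the quotient
$\bar\phi/u_y=\xi+\alpha\chi$ satisfies
$(\partial_t-\sigma\partial_y)(\bar\phi/u_y)=(C_3-\sigma)\alpha\ge0$. The
maximum principle, with (\ref{5.6}), gives $|\phi^{t_1}|\le\bar\phi$. At $y=X$
this says that $|\bar\eta(t)-\bar\eta(t_1)|\le\xi+C\alpha=o(1)$.

Steps 3--5 give $N=o(1)$, and Theorem \ref{t5.1} is proved. \eop

\section{Small $\mu$ and large $D$}
We return to the original variables.

\subsection{The case (H2)}

\begin{lem}\label{l6.1} If $\mu=0$ and $ac<1$, then every front is independent
of $t$, and {\rm(L)} holds.
\end{lem}

\pf Let $\overline u,\underline u,\overline v,\underline v$ be the suprema and
infima over $t$. They are Lipschitz. Attaining each extremum in a limit of time
translates shows that
 \[-\overline u''\le\overline u(1-\overline u+a\overline v),\qquad
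 -\underline u''\ge\underline u(1-\underline u+a\underline v),\]
 \[-D\overline v''\le\overline v(b-\overline v-c\underline u),\qquad
 -D\underline v''\ge\underline v(b-\underline v-c\overline u)\]
in the viscosity sense, and hence in distributions. Put
 \[e_1=\overline u-\underline u,\qquad A_1=\overline u\,\underline u,\qquad
 p_1=\ln(\overline u/\underline u),\]
and define $e_2,A_2,p_2$ from $v$ in the same way. Then $p_1,p_2$ are bounded,
and $e_i^2=A_i\Gamma(p_i)$ with $\Gamma(p)=4\sinh^2(p/2)$. Moreover,
 \begin{equation}\label{6.1}
 -(A_1p_1')'\le A_1(ae_2-e_1)\ \ \mbox{on }(0,\infty),\qquad
 -D(A_2p_2')'\le A_2(ce_1-e_2)\ \ \mbox{on }\R.
 \end{equation}

Let $\rho=e^{-\ep(|y|-1)^+}$, and test the $i$-th inequality with
$\rho\Gamma(p_i)$. There is no boundary term, because $A_1p_1'\to0$ as $y\to0$.
Since $\Gamma^2/\Gamma'\le\Gamma^{3/2}/2$ and $A_i\ge\kappa$ where $\rho'\ne0$
in the domain of integration,
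 \[A_i\big(\rho\Gamma'p_i'^2+\rho'\Gamma p_i'\big)\ge-C\ep^2\rho e_i^3.\]
H\"older's inequality in $L^3(\rho\,dy)$ now gives
 \[(1-C\ep^2)\|e_1\|\le a\|e_2\|,\qquad(1-C\ep^2)\|e_2\|\le c\|e_1\|.\]
As $ac<1$, a small $\ep$ yields $e_1=e_2=0$.

For an ancient solution of (\ref{2.2}) at the stationary front $(U,V)$, take
$e_1=\sup_t|\vp|$ and $e_2=\sup_t|\psi|$. Put $A_1=U^2$, $p_1=e_1/U$,
$A_2=V^2$, $p_2=e_2/V$ and $\Gamma(p)=p^2$. Then (\ref{6.1}) holds again, and
the same argument applies. \eop

Suppose that $ac<1$ and that (L) fails along a sequence with $\mu_n\to0$ and
$c_n\le c$. Normalize by $\sup(|\vp_n|+|\vp_{ny}|+|\psi_n|)=1$, and translate to
points where this sum exceeds $1/2$. By Lemmas \ref{l2.1} and \ref{l2.2} we can
pass to a limit. It is a nonzero ancient solution, either of (\ref{2.2}) with
$\mu=0$ or of the linearization at a constant state. This contradicts Lemma
\ref{l6.1} or Lemma \ref{l2.3}. Hence (L) holds for all $c'\le c$ when $\mu$ is
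small, and Proposition \ref{p4.1} gives the case (H2).

\subsection{The case (H3)}

Suppose that (L) fails along a sequence with $D_n\to\infty$ and $c_n\le c$,
and normalize as above. Put $\xi=y/\sqrt{D_n}$. As functions of $(t,\xi)$, the
$v_n$ and $\psi_n$ are locally bounded in $W^{1,2}_p$ for every finite $p$,
uniformly under translations. In particular $|v_{ny}|\le C/\sqrt{D_n}$, so the
term $\tau_nv_{ny}$ tends to zero.

Let $(v,\psi)$ be a limit of translates in these variables. Let $\Omega$ be the
limit of the predator's range. It is $\emptyset$, $\R$ or, after a shift,
$(0,\infty)$.

Fix $\xi\in\Omega$, and look at $u_n$ around this point on the original scale.
Any limit is a solution of
 \[u_t-u_{xx}=u\big(1-u+av(t,\xi)\big),\qquad t,x\in\R,\]
that is bounded above and away from zero. Such a solution is unique, as one sees
by maximizing the ratio of two of them. Hence it is independent of $x$. In the
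same way, $\vp_n$ tends to the unique bounded solution of
$\vp_t=(1-2u+av)\vp+au\psi$ on $t\le0$. Uniqueness holds here because $u$ is a
strict upper solution of the homogeneous equation.

We are now in the setting of Lemma \ref{l2.3}, with $d=0$ and $D=1$. Thus $v=V$
and $\psi=0$. It follows that $\sup|\psi_n|\to0$, and that the growth rates
$1+av_n$ satisfy the hypothesis of Lemma \ref{l3.3}. That lemma gives
$\sup(|\vp_n|+|\vp_{ny}|)\to0$, which contradicts the normalization.
Proposition \ref{p4.1} now gives the case (H3), and the proof of Theorem
\ref{thB} is complete. \eop

\section{Discussion}

Under the hypotheses of Theorem \ref{thB}, the initial data decide whether the
predator spreads, but they affect neither its speed nor its final shape. They
leave only the two shifts $h_*$ and $g_*$. There is no logarithmic delay.

Without a free boundary the invasion speed is $2\sqrt{1+ab}$, whatever the
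predation rate $c$. In (\ref{1.2}) the speed does depend on $c$. Section 6.2
shows that $s\to s_\mu(1+aV_0)$ as $D\to\infty$. Here $V_0=V(0)$ for the steady
state of Lemma \ref{l2.3} with $\Omega=(0,\infty)$. Matching first integrals at
the origin identifies $V_0$ as the root in $(v^*,b)$ of
 \[\int_{V_0}^bv(b-v)\,dv=(1+ac)\int_{v^*}^{V_0}v(v-v^*)\,dv.\]
So a natural enemy is slowed down by eating the pest near its own front. A
forecast based on the undisturbed density $b$ overestimates its advance.

Our results have limits. The constants $\delta_0,\mu_0,D_0$ come from
compactness arguments and are not explicit. For $b>c$ outside (H1)--(H3) we
prove that a semi-wave exists, but not that it is unique or attracting.
Proposition \ref{p4.1} reduces both questions to property (L). The strongly
hunting case $b\le c$ is not treated.

\appendix
\section{Shape of the fronts for large $\mu$}

We prove Lemma \ref{l5.1}. Put $\ell=1/\mu\le1$, $\tilde u=u+\ell$ and
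$M=\max\{1,\sup|u_y|/\tilde u\}$. This number is finite for each $n$. We use
(\ref{3.1}) with $z=qw$, for which
 \[\T[\Theta]=\Theta^2\Theta''+(1-u-qw)(\Theta-u\Theta')-u\Theta.\]

{\it Step 1: A bound for $w_y$.} Let $\nu_0=\min\{1,\sqrt{k/(4D)}\}$ and
$\gamma=\nu_0/M$. We claim that
 \begin{equation}\label{A.1}
 |w_y|\le CM^2\gamma\,\tilde u^\gamma.
 \end{equation}
Work in the frame at rest, $x=y-\int_0^t\sigma$. Fix $(t_0,x_0)$, let
$\tilde u_0=\tilde u(t_0,x_0)$, and let $t\le t_0$.

Suppose that $x_0$ is in the predator's range at time $t$, and let $m$ be the
minimum of $u(t,\cdot)$ on $[x_0,x_0+2\pi]$. The function
$\frac m2\sin\frac{x-x_0}2$ is a stationary lower solution on this interval.
Hence $m\le2u(t_0,x_0+\pi)\le2e^{\pi M}\tilde u_0$, and so
$\tilde u(t,x_0)\le3e^{3\pi M}\tilde u_0$. If $x_0$ is not in the range, this
inequality is trivial. It follows that
 \[\tilde u\le2\tilde u^\gamma\le C\tilde u_0^\gamma\cosh\nu_0(x-x_0)
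 \quad\mbox{for }t\le t_0.\]
Since $D\nu_0^2\le k/4$, comparison in the equations for $w$ and $w_y$ gives
 \[w+|w_y|/M\le C\tilde u_0^\gamma\cosh\nu_0(x-x_0).\]
If $\nu_0=1$, this proves (\ref{A.1}). If $\nu_0<1$, use the interior gradient
estimate on $[t_0-1/k,t_0]\times[x_0-1/\nu_0,x_0+1/\nu_0]$. It gives
$|w_y(t_0,x_0)|\le C\nu_0\tilde u_0^\gamma$, which again implies (\ref{A.1}).

\medskip{\it Step 2: Upper bound for the slope.} Fix $0<\ep\le1/100$, and put
 \[p_1=\ep\tilde u^\gamma,\quad p_2=\ep^{-2}(\ell/\tilde u)^\ep,\quad
 \Lambda=1-p_1+p_2,\quad E=\gamma p_1+\ep p_2,\quad\Theta=\tilde u\Lambda.\]
Then $\Lambda\ge1-2\ep$, $\Theta'=\Lambda-E$ and
$\Theta''\le-(1-\ep)E/\tilde u$. Also
 \[0\le\Theta-u\Theta'=uE+\ell\Lambda\le\tilde uE(1+\ep\Lambda).\]
For $\lambda\ge1+5\ep$ it follows that
 \[\T[\lambda\Theta]\le-\lambda\tilde uE
 \big[\lambda^2(1-\ep)\Lambda^2-1-\ep\Lambda\big]
 \le-\ep^2\lambda^3\gamma\tilde u^{1+\gamma}.\]
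Suppose that $\lambda:=\sup|u_y|/\Theta(u)\ge1+5\ep$, and attain it in a limit
of translates. The point is not on the boundary, by (\ref{3.2}) and
$\mu\Theta(0)>\Theta'(0)$. Apply (\ref{3.1}) with $\pm\lambda\Theta$. With
(\ref{A.1}) it gives $\ep^2\lambda^3\le CqM^2$. But $M\le C\ep^{-2}\lambda$, so
this is impossible for small $q$. Thus, for large $n$,
 \begin{equation}\label{A.2}
 |u_y|\le(1+5\ep)\,\tilde u\,\big(1+\ep^{-2}(\ell/\tilde u)^\ep\big).
 \end{equation}
Taking $\ep=1/100$ shows that $M\le C$ and $\sigma\le C$.

\medskip{\it Step 3: Lower bound for the slope.} Let $\gamma'=\ep\gamma$ and
$\lambda=1-3\ep$. For $0<\rho\le\ep^2$ put
$\ell'=\min\{\ell/2,\,4^{-1/\ep}\rho\}$ and $\xi=u+\ell'$, and redefine
 \[p_1=\ep\xi^{\gamma'},\quad p_2=(\xi/\rho)^\ep,\quad\Lambda=1-p_1-p_2,\quad
 E=\gamma'p_1+\ep p_2,\quad\Theta_\rho=\lambda\xi\Lambda.\]
We consider $\Theta_\rho$ on the interval $[0,u_\rho]$ where $\Lambda\ge0$.
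There $\xi\le\rho$, $E\le2\ep$ and
 \[\Theta_\rho'=\lambda(\Lambda-E),\qquad
 \Theta_\rho''\ge-\lambda(1+\ep)E/\xi,\qquad
 u\Theta_\rho\le\lambda\xi E\rho/\ep.\]
Moreover,
 \[\Theta_\rho-u\Theta_\rho'=\lambda(uE+\ell'\Lambda)\ge\lambda(1-\ep)\xi E.\]
This is clear if $\Lambda\ge E$. Otherwise $p_2\ge1/2$, and so
$\ell'\le\ep\xi$. For $q\le\ep^2$ we obtain
 \[\T[\Theta_\rho]\ge\lambda\xi E\big[(1-2\ep^2)(1-\ep)-\lambda^2(1+\ep)-\ep\big]
 \ge\ep\lambda\xi E.\]
Either $\xi\ge\tilde u/2$ or $p_2\ge1/4$, so
$E\ge\kappa_\ep\gamma\tilde u^{\gamma'}$. By (\ref{A.1}), for large $n$ and all
$\rho$,
 \begin{equation}\label{A.3}
 \T[\Theta_\rho]>qu|w_y|.
 \end{equation}
Also $\mu\Theta_\rho(0)<\Theta_\rho'(0)$, since $\mu\ell'\le1/2$ and
$\Lambda>1/2$ at $u=0$.

We claim that $Z:=u_y-\Theta_\rho(u)\ge0$ wherever $y\ge0$ and $u\le u_\rho$,
for every $\rho\le\ep^2$. For very small $\rho$, depending on $n$, this follows
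from Lemma \ref{l2.1}. Suppose that the claim fails, and let $\rho$ be the
infimum of the values for which it does. Then some limit of translates
satisfies $Z\ge0$ on $\{u<u_\rho\}$, and has a point where $u\le u_\rho$ and
$Z\le0$.

If $u<u_\rho$ at this point, we contradict (\ref{3.2}), or (\ref{3.1}) and
(\ref{A.3}). So let $u=u_\rho$ there, and hence $u_y\le0$. Since $u_y>0$ on
$\{u<u_\rho\}$, we have $u\ge u_\rho$ to the right of the point. Thus $u_y=0$,
$u_{yy}\ge0$ and $\dot u>0$ at the point.

At slightly earlier times, in the frame at rest, we therefore have $u<u_\rho$
at the point and everywhere to its left. There $Z\ge0$ and $u_y\ge0$. Returning
to the original time, we find $\dot Z\le0$, $u_{yy}=0$ and
$Z_{yy}=u_{yyy}\ge0$. This contradicts (\ref{3.1}) and (\ref{A.3}), and the
claim follows.

Taking $\rho=\ep^2$, we find a level $u^\ep>0$, depending only on $\ep$, such
that for large $n$
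 \begin{equation}\label{A.4}
 u_y\ge(1-5\ep)(u+\ell/2)\quad\mbox{where }y\ge0\mbox{ and }u\le u^\ep.
 \end{equation}

{\it Step 4: The limits.} We now know that $|qw|+|qw_y|\le Cq$ and that
$\ln\tilde u$ is uniformly Lipschitz in $y$. The function $u_y$ solves a linear
parabolic equation with source $-quw_y$, and $(\mu u_y)_y=(\mu u_y)^2$ at
$y=0$. So translates of $u$, divided by the value of $\tilde u$ at the base
point, are locally compact together with their first two $y$-derivatives. By
(\ref{A.2}) and (\ref{A.4}), which hold for every small $\ep$, there are three
possibilities at base points with $u\le3/4$.
\begin{itemize}
\item If $\mu u$ stays bounded, then $\mu u$ tends to a function as in Lemma
\ref{l3.1}(c).
\item If $u$ stays away from $0$, then in the frame at rest $u$ tends to a
function as in Lemma \ref{l3.1}(b).
\item If $u\to0$ and $\mu u\to\infty$, then the limit satisfies $u_y=u$.
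\end{itemize}
All the assertions of Lemma \ref{l5.1} follow. For the last one in (ii), note
that $\sigma-X'=\dot u/u_y$ at $y=X$. \eop

\section{Estimates for the prey}

We prove Lemma \ref{l5.2}. In the variable $Y$,
 \[\M=\partial_t+\tilde s(t)\partial_Y-D\partial_Y^2+k_1,\qquad
 \tilde s=\sigma-X'\in[3/2,5/2].\]

{\it Step 1: An upper solution.} The function $j=\min\{1,e^{\nu Y/2}\}$
satisfies $\M j\ge\frac k2j+\frac{D\nu}2\boldsymbol\delta$. If $\nu_-\le1$, let
$J=\nu_-\,j*e^{-\beta|\cdot|}$, and recall that $D\nu\nu_-=k$. If $\nu_->1$, let
$J=\min\{1,e^{\beta Y/2}\}$, and note that $D\le k$. In both cases
 \begin{equation}\label{B.1}
 \Big(\M-\frac k4\Big)J\ge\kappa k\big(e^{-\beta|Y|}+\nu_*\one_{\{Y\ge0\}}\big),
 \qquad 0<J\le C\nu_*\min\big\{1,e^{\min\{\nu,\beta\}Y/2}\big\}.
 \end{equation}
By Lemma \ref{l5.1}(i), (\ref{5.4}) and comparison,
$|w_y|\le C(1+q\|w_y\|_\infty/\nu_*)J$. Hence $|w_y|\le CJ\le C\nu_*$, and
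$|u_y|\le C\omega$. Since $u_y>0$ at $Y=0$, the equation for $u_y$ also gives
$u_y\ge-2q\|w_y\|_\infty$. This proves (i).

Let $\phi,\zeta$ be as in (ii), and let $0<\theta\le1/2$ be an absolute
constant, to be fixed in Step 3. The function
$\hat\zeta=e^{-\theta(t_0-t)/T}\zeta$ is bounded, and
 \begin{equation}\label{B.2}
 |(\M-\theta/T)\hat\zeta|\le Ck\omega.
 \end{equation}
As $\theta/T\le\nu_*/2\le k/4$, (\ref{B.1}) gives $|\hat\zeta|\le CJ$. This
proves (ii) in Case I, where (iii) is immediate. From now on we are in Case II,
so $\nu_*=\nu_-$, $D\ge2/\nu\to\infty$ and $k/D=\nu\nu_-\to0$.

\medskip{\it Step 2: A lower bound for $w_y$.} Let $j_-=e^{2\nu Y}$ for $Y\le0$
and $j_-=e^{-2\nu_-Y}$ for $Y\ge0$. Then $\M j_-\le4D\nu\boldsymbol\delta$.
Since $u_y\ge\kappa\one_{[-1,0]}-Cq\nu_-\one_{\{Y\ge0\}}$, comparison gives
 \[w_y\ge\kappa\nu_-\,j_-*\one_{[-1,0]}-CqJ.\]
In particular $w_y\ge\kappa\nu_-$ at $Y=0$. On $Y\le0$ we have $\M w_y\ge0$, and
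therefore
 \[\kappa\nu_-e^{2\nu Y}\le w_y\le C\nu_-e^{\nu Y/2}.\]
Integrate from $Y=-\infty$, where $w=0$. This gives
 \begin{equation}\label{B.3}
 \kappa\nu_-e^{2\nu Y}\le\nu w\le C\nu_-e^{\nu Y/2}\quad\mbox{for }Y\le0.
 \end{equation}
Next, $\M w=k_2u+k\delta w(u-w)\le2ku$, and $u\le Cu_y$ for $Y\le0$. So for
small $\kappa$ the function $w_y-\kappa\nu w$ is an upper solution on $Y<0$ and
is nonnegative at $Y=0$. Thus $w_y\ge\kappa\nu w$. By (\ref{B.3}), for
$y\le X/2$ we have $Lp\le CL\nu e^{-\kappa\nu L}\le C$. This proves (iii).

\medskip{\it Step 3: Proof of {\rm(ii)} in Case II.} Let $H=w(1-\delta w)$. A
direct calculation gives
 \[\M H=2D\delta w_y^2+k(1-\delta w)^2u\ge0.\]
By Step 2, $H_y\ge\kappa\nu H$ for $Y\le0$. Put $\alpha=1/(2\nu T)\le1/2$. Since
$D\nu\ge2$,
 \[\M H^{1-\alpha}\ge\alpha(1-\alpha)D\frac{H_y^2}{H^2}H^{1-\alpha}
 \ge\frac\kappa TH^{1-\alpha}.\]
Fix $\theta$ smaller than this $\kappa$. We also have
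$(\M-\theta/T)(-e^{\beta Y})\ge\frac12D\beta^2e^{\beta Y}$ for large $n$. Let
 \[\bar\zeta=C_4\nu(\nu_-/\nu)^\alpha H^{1-\alpha}-C_5\frac kDe^{\beta Y}.\]
For large $C_5$ this is an upper solution for (\ref{B.2}) on $Y<0$. By
(\ref{B.3}), we have $\bar\zeta\ge|\hat\zeta|$ at $Y=0$ if $C_4$ is large. Hence
$|\hat\zeta|\le\bar\zeta$ for $Y\le0$. On $0\le y\le X$, (\ref{B.3}) gives
 \[\bar\zeta\le C\nu w\,e^{2\alpha\nu X}=C\nu w\,e^{X/T}\le Cp,\]
because $X\le CL\le CT$. This proves (ii). \eop

\end{document}
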